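# Linear structures on locales for all quotient vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resende and Santos extended the adjunction between spaces and locales to *spectral* quotient vector bundles. Santos later gave a second adjunction, for bundles with Hausdorff fibres. We extend each of these adjunctions to all quotient vector bundles, with no hypothesis on the base, the fibres or the generating space. We also determine exactly which bundles can be fixed by an extension of the first adjunction, and construct one extension that fixes them all. It follows that the two known adjunctions have no common extension.

## 1. Introduction

### Setting

Topological vector spaces are complex, and are not assumed Hausdorff or locally convex. We write $\operatorname{Sub}A$ and $\operatorname{Max}A$ for the lattices of subspaces and of closed subspaces of $A$. A map $\kappa:X\to\operatorname{Sub}A$ is *continuous* if
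$$\Diamond W=\{x:\kappa(x)\cap W\ne\emptyset\}$$
is open for every open $W\subset A$. As in [S], we sometimes give $A$ the indiscrete topology, written $A_{\rm ind}$. Every map into $\operatorname{Sub}A_{\rm ind}$ is continuous.

By [RS2], a quotient vector bundle is, up to isomorphism, a triple $\mathcal A=(X,A,\kappa)$ with $\kappa$ continuous. We call such a triple a *bundle*. Its fibres are the spaces $A/\kappa(x)$. The *support* and the *zero set* of $a\in A$ are
$$N_\kappa(a)=\{x:a\notin\kappa(x)\},\qquad Z_\kappa(a)=X\setminus N_\kappa(a).$$

Following [RS1], a morphism $(f,T):(Y,B,\lambda)\to(X,A,\kappa)$ consists of a continuous map $f:Y\to X$ and a continuous linear map $T:A\to B$ with $T\kappa(fy)\subset\lambda(y)$ for all $y$. Equivalently,
$$N_\lambda(Ta)\subset f^{-1}N_\kappa(a)\quad\text{for all }a.$$
The morphism is *strict* if these last inclusions are equalities. The category of all bundles and morphisms is $\mathbf{QVBun}$.

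Let $\Omega\dashv\Sigma$ be the adjunction between spaces and locales. We identify $\widehat X=\Sigma\Omega X$ with the space of irreducible closed subsets of $X$, and write $\eta(x)=\overline{\{x\}}$. An object is *fixed* by an adjunction if the unit, or the counit, is invertible at it. Every adjunction restricts to an equivalence between its fixed objects.

A *support function* from $A$ to a complete lattice $P$ is a map $\sigma$ with
$$\sigma(0)=0,\qquad \sigma(za+b)\le\sigma(a)\vee\sigma(b)\quad(z\in\mathbb C).$$
Via $V\mapsto\bigvee_{a\in V}\sigma(a)$, this is the same as a join-preserving map $\operatorname{Sub}A\to P$.

### Previously known results

**Resende and Santos [RS1].** A bundle is *spectral* if all its supports are open and $C\mapsto\bigcap_{x\in C}\kappa(x)$ is continuous on $\widehat X$. A *linearized locale* is a locale $L$ with a support function $\sigma:A\to L$ such that $p\mapsto\{a:\sigma(a)\le p\}$ is continuous on the space $\Sigma L$ of primes. Morphisms $(f,T):(M,B,\tau)\to(L,A,\sigma)$ satisfy $\tau(Ta)\le f^*\sigma(a)$, and strict morphisms satisfy equality.

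Their main theorem is an adjunction between spectral bundles and the category $\mathbf{LinLoc}$ of linearized locales. Its left adjoint is $\mathcal A\mapsto(\Omega X,A,N_\kappa)$. It restricts to strict morphisms, and its fixed objects are the spectral bundles over sober spaces and the spatial linearized locales. We call it the *RS adjunction*.

**Santos [S, Theorem 5.10].** For locally convex spaces, there is an adjunction between bundles with Hausdorff fibres and *linearized colocales*. These are locales with a join-preserving map $L^{\rm op}\to\operatorname{Max}A$ whose restriction to $\Sigma L$ is continuous. Its unit agrees with the RS unit where both are defined [S, Theorem 4.12]. Santos also considers covariant morphisms; here we use only the morphisms of [RS1].

These are the strongest earlier results that I know of. Neither covers, for example, the bundle of germs
$$X=[0,1],\qquad A=C[0,1],\qquad \kappa(x)=\{a:a\text{ vanishes near }x\}.$$

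### New results

Let $\mathcal S(L)$ be the lattice of sublocales of $L$. We let supports be arbitrary sublocales instead of open ones.

**Definition.** A *supported locale* $(L,A,\sigma)$ is a locale with a support function $\sigma:A\to\mathcal S(L)$ such that $k_\sigma(p)=\{a:p\notin\sigma(a)\}$ is continuous on $\Sigma L$. A morphism $(f,T):(M,B,\tau)\to(L,A,\sigma)$ consists of a locale map $f:M\to L$ and a continuous linear map $T:A\to B$ with
$$\tau(Ta)\subset f^{-1}\sigma(a)\quad\text{for all }a.\tag{1.1}$$
It is *strict* if equality holds. This defines a category $\mathbf{SuppLoc}$.

A set $E\subset X$ is *resolvable*, in Hausdorff's sense [K, §12], if there is no nonempty closed $F$ in which both $F\cap E$ and $F\setminus E$ are dense. The *generic kernel* of a bundle is
$$g(C)=\{a:N_\kappa(a)\cap C\text{ is not dense in }C\}\qquad(C\in\widehat X).$$
We call a bundle *resolvable* if all its supports are resolvable and $g$ is continuous.

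**Theorem A.** *There is an adjunction $\boldsymbol\Omega\dashv\boldsymbol\Sigma$ between the whole of $\mathbf{QVBun}$ and $\mathbf{SuppLoc}$ with the following properties.*

1. *$\mathbf{LinLoc}$ is a full subcategory of $\mathbf{SuppLoc}$, and the adjunction restricts to the RS adjunction.*
2. *A bundle is fixed if and only if its base and all its supports are sober. A supported locale is fixed if and only if $L$ and all $\sigma(a)$ are spatial. In particular, every bundle over a Hausdorff space is fixed.*
3. *With strict morphisms on both sides, it restricts to an adjunction between resolvable bundles and supported locales with complemented supports. This is sharp: a bundle is resolvable if and only if its unit is strict and $\boldsymbol\Omega$ sends every strict morphism into it to a strict morphism.*
4. *Over any base, the following are resolvable: spectral bundles, bundles with closed supports (such as bundles of germs), and all bundles with $A=\mathbb C^n$.*

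The second theorem removes both of Santos's hypotheses. The category it uses is defined in Section 5.

**Theorem B.** *Santos's adjunction extends to an adjunction between the whole of $\mathbf{QVBun}$ and a category of cosupported locales. Its fixed bundles are all the bundles over sober spaces. Its unit is strict at every bundle over a $T_0$ space.*

Since spectra of locales are sober, no adjunction lying over $\Omega\dashv\Sigma$ can fix more bundles.

The third theorem determines how far the RS adjunction can be extended. An *extension* is an adjunction $\mathbf F\dashv\mathbf G$ between $\mathbf{QVBun}$ and any category containing $\mathbf{LinLoc}$ as a full subcategory, whose functors and unit restrict to those of the RS adjunction. A bundle is *attainable* if it is isomorphic to a value of $\mathbf G$ for some extension.

**Theorem C.**

1. *A bundle $(X,A,\kappa)$ is attainable if and only if $X$ is sober and the following holds.*

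   $(*)$ *For each $x\in X$ and each subspace $K\not\supset\kappa(x)$, there are a finite set $\Phi\subset A\setminus K$ and an open $U\ni x$ such that $\kappa(y)+K$ meets $\Phi$ for every $y\in U\cap\overline{\{x\}}$.*

   *There is a single extension that fixes every attainable bundle.*
2. *A bundle is fixed in Theorem A if and only if $(X,V_{\rm ind},\kappa\cap V)$ is attainable for every subspace $V\subset A$.*
3. *There is a bundle with sober base, $A=\ell^2$ and Hausdorff fibres that is not attainable. Hence the RS adjunction and Santos's adjunction have no common extension.*
4. *The category of linearized locales must be enlarged: the spectrum functor $\mathbf{LinLoc}\to\mathbf{QVBun}$ has no left adjoint.*

As in [RS1] and [S], the continuity axioms refer to the points of the locale, and the vector spaces are topological rather than localic.

## 2. Sublocales and subsets

The material in this section is standard or folklore; see [PP, Chapters II, III and VI] and [Sk].

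Sublocales are regarded as subsets of $L$. They form a distributive complete lattice with least element $\mathsf O=\{1\}$. Meets are intersections, and a join consists of all meets of elements of the union. The closed sublocale ${\uparrow}u$ has as complement the open sublocale $\mathfrak o(u)$. The map $\mathfrak o$ is a join-preserving order embedding. The closure of $S$ is $\overline S={\uparrow}\bigwedge S$.

A locale map $f:M\to L$ induces an image map $f_!:\mathcal S(M)\to\mathcal S(L)$. Its right adjoint $f^{-1}$ preserves meets and finite joins, and $f^{-1}\mathfrak o(u)=\mathfrak o(f^*u)$. We also write $f$ for $\Sigma f$.

Each prime $p$ gives a one-point sublocale $[p]=\{p,1\}$, and $f_![p]=[fp]$. Put
$$\operatorname{pt}S=S\cap\Sigma L,\qquad [E]=\bigvee_{p\in E}[p]\quad(E\subset\Sigma L).$$
The map $\operatorname{pt}$ preserves meets and finite joins, and $\operatorname{pt}\mathfrak o(u)=\{p:u\not\le p\}$. By adjointness,
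$$[E]\subset f^{-1}S\iff f(E)\subset\operatorname{pt}S\qquad(E\subset\Sigma M).\tag{2.1}$$
In particular, $\operatorname{pt}f^{-1}S=f^{-1}\operatorname{pt}S$.

For a subset $E$ of a space $X$, write $[E]$ for the sublocale $[\eta E]$ of $\Omega X$. This is the image of the locale embedding $\Omega E\to\Omega X$. It consists of the sets $X\setminus\overline D$ with $D\subset E$. Thus, for closed $F$,
$$X\setminus F\in[E]\iff E\cap F\text{ is dense in }F.\tag{2.2}$$

A set is *b-open* if it is a union of locally closed sets. Equivalently, with each of its points $x$ it contains $U\cap\overline{\{x\}}$ for some open $U\ni x$. Unions, finite intersections and continuous preimages of b-open sets are b-open.

**Lemma 1.** *For $E\subset\Sigma L$ the following are equivalent: $E$ is sober; its complement is b-open; $E=\operatorname{pt}[E]$; $E=\operatorname{pt}S$ for some sublocale $S$.*

*Proof.* Each of the first three conditions says that $p\in E$ whenever $E\cap\overline{\{p\}}$ is dense in $\overline{\{p\}}$. For the first, note that these intersections are exactly the irreducible closed subsets of $E$. For the second, use the description of b-open sets above. For the third, note that density means that $p$ is the meet of the elements of $E$ above it.

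Finally, if $E=\operatorname{pt}S$, then $[E]\subset S$, and so $\operatorname{pt}[E]=E$. ∎

**Lemma 2.**

(a) *A set $E\subset X$ is resolvable if and only if $[E]$ and $[X\setminus E]$ are complementary.*

(b) *Let $S\in\mathcal S(L)$ be complemented, let $f:\Omega X\to L$ be a locale map, and let $E=\{x:f(\eta x)\in S\}$. Then $E$ is resolvable and $f^{-1}S=[E]$.*

*Proof.* (a) The join of the two sublocales is always $\Omega X$. By (2.2), their meet is $\mathsf O$ exactly when $E$ is resolvable.

(b) Let $S'$ be the complement of $S$. By (2.1), $[E]\subset f^{-1}S$ and $[X\setminus E]\subset f^{-1}S'$. The left sides have join $\Omega X$ and the right sides have meet $\mathsf O$. By distributivity both inclusions are equalities, and (a) applies. ∎

In particular, for open $U$ we have $[U]=\mathfrak o(U)$ and $[X\setminus U]={\uparrow}U$. Open and closed sets are resolvable.

## 3. Extending kernels to the sobrification

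For a bundle $(X,A,\kappa)$ and a closed set $F\subset X$, put
$$d(F)=\overline{\sum_{x\in F}\kappa(x)}.$$
If $V$ is a closed subspace, then $\{x:\kappa(x)\subset V\}=X\setminus\Diamond(A\setminus V)$ is closed. Hence
$$d(\overline D)=\overline{\sum_{x\in D}\kappa(x)}\quad(D\subset X),\qquad\text{and so}\qquad d(\overline{\{x\}})=\overline{\kappa(x)}.\tag{3.1}$$

**Lemma 3.** *If $C$ is irreducible and closed, then $d(C)=\overline{\bigcup_{x\in C}\kappa(x)}$. Every map $k:\widehat X\to\operatorname{Sub}A$ with $\overline{k(C)}=d(C)$ for all $C$ is continuous.*

*Proof.* Let $P$ be the closure of the union. We must show that $P$ is a subspace. Take $a,b\in P$, $z\in\mathbb C$ and an open $W\ni za+b$. Choose open sets $W_1\ni a$ and $W_2\ni b$ with $zW_1+W_2\subset W$. Both $\Diamond W_1$ and $\Diamond W_2$ meet $C$, so by irreducibility they have a common point $x\in C$. Then $\kappa(x)$ meets $W$. Hence $za+b\in P$.

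It follows that $k(C)$ meets an open set $W$ exactly when $C$ meets $\Diamond W$. This condition defines an open subset of $\widehat X$. ∎

Two operations preserve continuity of kernels.

* For continuous $f:Y\to X$ and continuous linear $T:A\to B$, the map $T\kappa f:y\mapsto T(\kappa(fy))$ is continuous. Indeed, its value at $y$ meets $W$ exactly when $\kappa(fy)$ meets $T^{-1}W$.
* A pointwise algebraic sum $\sum_i\kappa_i$ is continuous. Suppose $a_1+\dots+a_n\in W$ with $a_j\in\kappa_{i_j}(x)$. Choose open sets $W_j\ni a_j$ whose sum lies in $W$. For $y$ near $x$, each $\kappa_{i_j}(y)$ meets $W_j$.

Call a class of bundles over sober spaces *stable* if it is closed under the first operation with $Y$ sober, and under the second, including the empty sum.

**Lemma 4.** *Let $\mathcal C$ be stable and let $\mathcal A=(X,A,\kappa)$ be any bundle. There is a largest kernel $\kappa^{\mathcal C}$ such that $(\widehat X,A,\kappa^{\mathcal C})\in\mathcal C$ and $\kappa^{\mathcal C}\eta\subset\kappa$. The morphism*
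$$(\eta,\mathrm{id}):\mathcal A\to(\widehat X,A,\kappa^{\mathcal C})$$
*is a reflection of $\mathcal A$ into $\mathcal C$.*

*Proof.* Take the sum of all kernels with these two properties. Let $(f,T)$ be a morphism from $\mathcal A$ to some $(Y,B,\lambda)\in\mathcal C$. Since $Y$ is sober, $f=\hat f\eta$ for a unique continuous $\hat f$. The kernel $T\lambda\hat f$ is one of the summands. So $(\hat f,T)$ is a morphism, and it is the unique factorization. ∎

The class $\mathcal C_b$ of all bundles with sober base is stable. So is the class $\mathcal C_s$ of bundles with sober base and sober supports. Indeed, by Lemma 1 the supports are sober exactly when the zero sets are b-open, and
$$Z_{T\kappa f}(b)=\bigcup_{Ta=b}f^{-1}Z_\kappa(a),\qquad
Z_{\sum\kappa_i}(a)=\bigcup_{\substack{a=a_1+\dots+a_n\\ i_1,\dots,i_n}}\ \bigcap_{j=1}^n Z_{\kappa_{i_j}}(a_j).$$
We write $\kappa^b$ and $\kappa^s$ for the corresponding reflected kernels.

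## 4. Proof of Theorem A

### The adjunction and part 2

For a supported locale $\mathfrak L=(L,A,\sigma)$, put $\boldsymbol\Sigma\mathfrak L=(\Sigma L,A,k_\sigma)$. The values of $k_\sigma$ are subspaces because $\operatorname{pt}$ preserves finite joins. The supports of this bundle are the sets $\operatorname{pt}\sigma(a)$, so it belongs to $\mathcal C_s$ by Lemma 1. Applying $\operatorname{pt}$ to (1.1) shows that $\boldsymbol\Sigma$ is a functor and preserves strictness.

For a bundle $\mathcal A=(X,A,\kappa)$, put
$$\boldsymbol\Omega\mathcal A=(\Omega X,A,\sigma_\kappa),\qquad \sigma_\kappa(a)=[N_{\kappa^s}(a)].$$
This is a support function because $[-]$ sends unions to joins. By Lemma 1, $k_{\sigma_\kappa}=\kappa^s$. So $\boldsymbol\Omega\mathcal A$ is a supported locale, and $\boldsymbol\Sigma\boldsymbol\Omega\mathcal A=(\widehat X,A,\kappa^s)$.

Let $\mathfrak L=(L,B,\sigma)$ be a supported locale, $f:\Omega X\to L$ a locale map, and $T:B\to A$ a continuous linear map. The following are equivalent:

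* $(f,T)$ is a morphism $\boldsymbol\Omega\mathcal A\to\mathfrak L$;
* $f(N_{\kappa^s}(Tb))\subset\operatorname{pt}\sigma(b)$ for all $b$, by (2.1);
* $(\Sigma f,T)$ is a morphism $(\widehat X,A,\kappa^s)\to\boldsymbol\Sigma\mathfrak L$;
* $(\Sigma f\circ\eta,T)$ is a morphism $\mathcal A\to\boldsymbol\Sigma\mathfrak L$, by Lemma 4.

The map $f\mapsto\Sigma f\circ\eta$ is a bijection onto the continuous maps $X\to\Sigma L$. Hence $(\eta,\mathrm{id})$ is a universal arrow from $\mathcal A$ to $\boldsymbol\Sigma$. This gives the adjunction, with $\boldsymbol\Omega(f,T)=(\Omega f,T)$.

The unit is the reflection into $\mathcal C_s$, so it is invertible exactly on $\mathcal C_s$. The counit consists of the spatialization map $\Omega\Sigma L\to L$ and the identity linear map. It is invertible exactly when $L$ is spatial and $\sigma(a)=[\operatorname{pt}\sigma(a)]$ for every $a$. The last condition says that $\sigma(a)$ is spatial. This proves part 2.

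### The generic kernel and part 1

**Lemma 5.** *If $g$ is continuous, then $\kappa^s=g$ and $\sigma_\kappa(a)=[N_\kappa(a)]$. The unit of $\mathcal A$ is strict if and only if $g$ is continuous and all zero sets of $\mathcal A$ are b-open.*

*Proof.* By (2.2), $N_g(a)=\operatorname{pt}[N_\kappa(a)]$. So the values of $g$ are subspaces and its supports are sober. Directly from the definition, $g\eta\subset\kappa$, with equality exactly when all zero sets are b-open.

We claim that $\kappa^s\subset g$. Let $a\in\kappa^s(C)$. Since $Z_{\kappa^s}(a)$ is b-open, there is an open $U\subset X$ meeting $C$ such that $a\in\kappa^s(C')$ for every irreducible closed $C'\subset C$ that meets $U$. Taking $C'=\overline{\{x\}}$ gives $a\in\kappa(x)$ for all $x\in U\cap C$. So $a\in g(C)$.

If $g$ is continuous, maximality of $\kappa^s$ now gives $\kappa^s=g$. Therefore
$$\sigma_\kappa(a)=\bigl[\operatorname{pt}[N_\kappa(a)]\bigr]=[N_\kappa(a)].$$
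If the zero sets are also b-open, then $\kappa^s\eta=\kappa$, which says that the unit is strict.

Conversely, suppose $\kappa^s\eta=\kappa$. Then $g\eta=\kappa$, so the zero sets are b-open. For $x\in C$, the point $\eta x$ lies in the closure of the point $C$ of $\widehat X$. By (3.1) applied to $\kappa^s$,
$$\kappa(x)=\kappa^s(\eta x)\subset\overline{\kappa^s(C)}\subset\overline{g(C)}.$$
Also $g(C)\subset\bigcup_{x\in C}\kappa(x)$. Hence $\overline{g(C)}=d(C)$, and $g$ is continuous by Lemma 3. ∎

By the properties of $\mathfrak o$ in Section 2, composition with $\mathfrak o$ identifies $\mathbf{LinLoc}$ with the full subcategory of supported locales whose supports are open. This identification preserves spectra and strictness.

For a spectral bundle, the open set $N_\kappa(a)\cap C$ is dense in the irreducible set $C$ exactly when it is nonempty. So $g(C)=\bigcap_{x\in C}\kappa(x)$, which is continuous by hypothesis. Lemma 5 gives $\sigma_\kappa(a)=\mathfrak o(N_\kappa(a))$. Both functors and the unit are therefore those of [RS1]. This proves part 1.

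### Part 3

Let $\mathcal A$ be resolvable and let $x\in Z_\kappa(a)$. Then $Z_\kappa(a)\cap\overline{\{x\}}$ is dense in $\overline{\{x\}}$, so $N_\kappa(a)\cap\overline{\{x\}}$ is not. Thus the zero sets are b-open. By Lemmas 5 and 2(a), the unit is strict and $\boldsymbol\Omega\mathcal A$ has complemented supports.

Now let $\mathfrak L=(L,A,\sigma)$ have complemented supports. The supports of $\boldsymbol\Sigma\mathfrak L$ are resolvable, by Lemma 2(b) applied to the spatialization map. Its unit is invertible, hence strict, so its generic kernel is continuous. Thus $\boldsymbol\Sigma\mathfrak L$ is resolvable.

Let $\mathcal B=(Y,B,\lambda)$ be any bundle, and suppose that $(f,T):\boldsymbol\Omega\mathcal B\to\mathfrak L$ has strict transpose. Then
$$f^{-1}\sigma(a)=[N_\lambda(Ta)]\subset\sigma_\lambda(Ta)\subset f^{-1}\sigma(a),$$
by Lemma 2(b), the inclusion $\lambda^s\eta\subset\lambda$, and (1.1), in that order. So $(f,T)$ is strict.

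Conversely, if $(f,T)$ is strict and $\mathcal B$ is resolvable, the transpose is the composite of the strict unit with the strict morphism $\boldsymbol\Sigma(f,T)$. This gives the strict adjunction.

If $\mathcal A$ is resolvable and $h:\mathcal B\to\mathcal A$ is any strict morphism, then $\boldsymbol\Omega h$ has strict transpose $(\eta,\mathrm{id})\circ h$. Hence $\boldsymbol\Omega h$ is strict.

Finally, suppose that $\mathcal A$ has strict unit and that $\boldsymbol\Omega$ preserves strictness of morphisms into $\mathcal A$. By Lemma 5, $g$ is continuous and $\sigma_\kappa(a)=[N_\kappa(a)]$. Fix $a$, let $j:Y=Z_\kappa(a)\to X$ be the inclusion, and consider the strict morphism
$$(j,\mathrm{id}):\mathcal B=(Y,A_{\rm ind},\kappa j)\to\mathcal A.$$
The generic kernel of $\mathcal B$ is automatically continuous. By Lemma 5, the support of $a$ in $\boldsymbol\Omega\mathcal B$ is $\mathsf O$. Strictness gives $(\Omega j)^{-1}[N_\kappa(a)]=\mathsf O$. Since $\Omega j$ is an embedding with image $[Y]$, this says that $[Y]\cap[N_\kappa(a)]=\mathsf O$. By Lemma 2(a), $N_\kappa(a)$ is resolvable.

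### Part 4

Spectral bundles have open supports and continuous $g$, so they are resolvable. If all supports are closed, they are resolvable and $g(C)=\bigcup_{x\in C}\kappa(x)$. This is continuous by Lemma 3.

Let $A=\mathbb C^n$. Linear independence is an open condition, so the dimension of a continuous kernel is lower semicontinuous. This applies to both $\kappa$ and $\kappa+\mathbb Ca$. In a nonempty closed set $F$, first restrict to the points where $\dim\kappa$ is maximal, and then to those among them where $\dim(\kappa+\mathbb Ca)$ is maximal. The result is a nonempty relatively open set on which both dimensions are constant. It lies in $N_\kappa(a)$ or in $Z_\kappa(a)$. Hence $N_\kappa(a)$ is resolvable.

For an irreducible closed set $C$, choose a basis $v_1,\dots,v_m$ of $d(C)$. Choose open sets $W_i\ni v_i$ such that every tuple in $\prod W_i$ is independent. By Lemma 3 and irreducibility, $C\cap\bigcap_i\Diamond W_i$ is nonempty. On this set $\kappa(x)=d(C)$, by comparing dimensions. Hence $g(C)=d(C)$, and $g$ is continuous by Lemma 3. This completes the proof of Theorem A. ∎

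## 5. Proof of Theorem B

In this section all sublocales are different from $\mathsf O$. Images under locale maps preserve this property.

**Definition.** A *cosupported locale* $(L,A,c)$ is given by a monotone map $c$ from sublocales of $L$ to $\operatorname{Sub}A$ such that $p\mapsto c([p])$ is continuous on $\Sigma L$ and
$$S\subset\overline{\bigvee_iS_i}\quad\Longrightarrow\quad c(S)\subset\overline{\sum_ic(S_i)}.\tag{5.1}$$
A morphism $(f,T):(M,B,c')\to(L,A,c)$ consists of a locale map $f:M\to L$ and a continuous linear map $T:A\to B$ with $Tc(f_!S)\subset c'(S)$ for all $S$. The spectrum functor is
$$\mathbf I(L,A,c)=(\Sigma L,\ A,\ p\mapsto c([p])).$$

Suppose all values of $c$ are closed. Then (5.1) says exactly that $c(S)=\delta(\bigwedge S)$ for a join-preserving map $\delta:L^{\rm op}\to\operatorname{Max}A$. The spectrum has kernel $\delta|_{\Sigma L}$, and the morphism condition becomes $T\delta(f_*u)\subset\delta'(u)$. So linearized colocales form a full subcategory, with the same spectrum functor.

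**The left adjoint.** First let $\mathcal A=(X,A,\kappa)$ have sober base, and identify $X$ with $\widehat X$. For a sublocale $S$ of $\Omega X$, let $F_S=X\setminus\bigwedge S$. Then $\overline S=[F_S]$. Define
$$c_\kappa(S)=\begin{cases}\kappa(x)&\text{if }S=[x]\text{ for some }x\in X,\\ d(F_S)&\text{otherwise.}\end{cases}$$
By (3.1), $\overline{c_\kappa(S)}=d(F_S)$ in both cases. The map $c_\kappa$ is monotone because one-point sublocales are minimal.

If $S\subset\overline{\bigvee S_i}$, then $F_S\subset\overline{\bigcup F_{S_i}}$. So (3.1) gives
$$c_\kappa(S)\subset d(F_S)\subset\overline{\sum_i d(F_{S_i})}=\overline{\sum_i c_\kappa(S_i)}.$$
Thus $\mathbf C\mathcal A=(\Omega X,A,c_\kappa)$ is a cosupported locale with spectrum $\mathcal A$.

Let $\mathfrak L=(L,B,c)$ be cosupported. Every morphism $\mathcal A\to\mathbf I\mathfrak L$ has the form $(\Sigma f,T)$ for a unique locale map $f:\Omega X\to L$. We check that $(f,T)$ is a morphism $\mathbf C\mathcal A\to\mathfrak L$. For $S=[x]$, the required inclusion is the hypothesis $Tc([fx])\subset\kappa(x)$. For any other $S$, we have
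$$f_!S\subset f_![F_S]=\bigvee_{x\in F_S}[fx].$$
Condition (5.1) and continuity of $T$ then give
$$Tc(f_!S)\subset\overline{\sum_{x\in F_S}Tc([fx])}\subset d(F_S)=c_\kappa(S).$$

So $\mathbf I$, regarded as a functor into $\mathcal C_b$, has the left adjoint $\mathbf C$, with invertible unit. Compose with the reflection $\mathbf{QVBun}\to\mathcal C_b$ of Lemma 4. The resulting adjunction is defined on all bundles, has unit $\mathcal A\to(\widehat X,A,\kappa^b)$, and fixes exactly $\mathcal C_b$.

**The unit.** Suppose $\kappa$ is constant on the fibres of $\eta$, as it is when $X$ is $T_0$. We claim that
$$\kappa^b(C)=\begin{cases}\kappa(x)&\text{if }C=\overline{\{x\}},\\ d(C)&\text{if }C\text{ has no generic point in }X.\end{cases}\tag{5.2}$$
The right side is continuous by Lemma 3, and its composite with $\eta$ is $\kappa$. Let $k$ be any continuous kernel with $k\eta\subset\kappa$. The point $C$ lies in the closure of $\{\eta x:x\in C\}$, so $k(C)\subset d(C)$ by (3.1). This proves (5.2). In particular, the unit is strict.

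If the fibres are Hausdorff, then $\kappa(x)=d(\overline{\{x\}})$. So (5.2) applies, and $\kappa^b=d|_{\widehat X}$. By (3.1), the left adjoint then gives the linearized colocale $F\mapsto d(F)$ on the closed sets of $X$. Conversely, spectra of linearized colocales have Hausdorff fibres. The adjunction therefore restricts to these subcategories, and for locally convex spaces this restriction is Santos's adjunction. ∎

## 6. Proof of Theorem C

### Part 1

Consider the following property of a bundle $\mathcal A=(X,A,\kappa)$.

> **(E)** Every morphism from a spectral bundle $\mathcal B$ to $\mathcal A$ factors through the RS unit of $\mathcal B$.

Attainable bundles satisfy (E), by the universal property of the unit.

Property (E) forces $X$ to be sober. Indeed, taking $\mathcal B=(X,0,0)$ gives a continuous $r:\widehat X\to X$ with $r\eta=\mathrm{id}$. Then $\eta r\eta=\eta$, so $\eta r=\mathrm{id}$ by the universal property of $\widehat X$.

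For sober $X$, property (E) says the following. For every morphism $(f,T):(Y,B,\lambda)\to\mathcal A$ with spectral domain, and every $C\in\widehat Y$,
$$T\kappa(\hat fC)\subset\bigcap_{y\in C}\lambda(y).\tag{6.1}$$
Here $\hat fC$ is the generic point of $\overline{f(C)}$. We show that this is equivalent to $(*)$.

**$(*)$ implies (6.1).** Put $x=\hat fC$ and $K=T^{-1}\bigcap_{y\in C}\lambda(y)$. Suppose that $\kappa(x)\not\subset K$, and take $\Phi$ and $U$ as in $(*)$. The open sets $f^{-1}U$ and $N_\lambda(Ta)$, for $a\in\Phi$, all meet $C$. By irreducibility they have a common point $y\in C$. Then $fy\in U\cap\overline{\{x\}}$, and $T(\kappa(fy)+K)\subset\lambda(y)$. So $\kappa(fy)+K$ misses $\Phi$, a contradiction.

**(6.1) implies $(*)$.** Suppose $(*)$ fails at $x$ and $K$, and let $Y=\overline{\{x\}}$. For open $U\ni x$ and finite $\Phi\subset A\setminus K$, the sets
$$Y(U,\Phi)=\{y\in U\cap Y:(\kappa(y)+K)\cap\Phi=\emptyset\}$$
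are all nonempty. This family contains $Y$ and is closed under finite intersections. So it is a basis of a topology that makes $Y$ irreducible. The inclusion $j:Y\to X$ is continuous for this topology, since every open set of $X$ that meets $Y$ contains $x$.

Put $\lambda(y)=\kappa(y)+K$. The support $N_\lambda(a)$ is empty for $a\in K$, and is the nonempty open set $Y(X,\{a\})$ for $a\notin K$. Thus $(Y,A_{\rm ind},\lambda)$ is spectral and $\bigcap_{y\in Y}\lambda(y)=K$. Applying (6.1) to $(j,\mathrm{id})$ and $C=Y$ gives $\kappa(x)\subset K$, a contradiction.

**An extension fixing all these bundles.** Let $\mathcal C_e$ be the class of bundles satisfying (E). It contains $\mathcal C_s$, by Theorem A.

The class $\mathcal C_e$ is stable. A morphism into $(X,A,\sum\kappa_i)$ is a morphism into each $(X,A,\kappa_i)$, so (6.1) passes to sums. A morphism $(f,T)$ into a bundle with kernel $R\kappa h$ gives a morphism $(hf,TR)$ into $\mathcal A$, so (6.1) passes to $R\kappa h$. Let $\kappa^e$ be the reflected kernel given by Lemma 4.

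We now carry the kernel on the spectrum as additional data. Let $\mathbf L$ have as objects the quadruples $(L,A,\sigma,k)$ such that

* $\sigma:A\to\mathcal S(L)$ is a support function;
* $(\Sigma L,A,k)\in\mathcal C_e$;
* $N_k(a)\subset\operatorname{pt}\sigma(a)$ for all $a$.

A morphism is a pair $(f,T)$ satisfying (1.1) for which $(\Sigma f,T)$ is a morphism of bundles. Taking $k=k_\sigma$ embeds $\mathbf{SuppLoc}$, and hence $\mathbf{LinLoc}$, as a full subcategory. Define
$$\mathbf G(L,A,\sigma,k)=(\Sigma L,A,k),\qquad
\mathbf F\mathcal A=\bigl(\Omega X,\ A,\ a\mapsto[N_{\kappa^e}(a)],\ \kappa^e\bigr).$$

For a pair $(f,T)$ with domain $\mathbf F\mathcal A$, condition (1.1) follows from the condition on $(\Sigma f,T)$, by (2.1) and the third requirement above. Lemma 4 therefore gives $\mathbf F\dashv\mathbf G$, with unit the reflection into $\mathcal C_e$. The fixed bundles are exactly those of $\mathcal C_e$.

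Let $\mathcal A$ be spectral, so that $\kappa^s(C)=\bigcap_{x\in C}\kappa(x)$. Since $\mathcal C_s\subset\mathcal C_e$, we have $\kappa^s\subset\kappa^e$. Applying (6.1) to $(\eta,\mathrm{id}):\mathcal A\to(\widehat X,A,\kappa^e)$ gives the reverse inclusion. Hence $\mathbf F\mathcal A=\boldsymbol\Omega\mathcal A$, with the same unit. So $\mathbf F\dashv\mathbf G$ is an extension, and part 1 follows.

### Part 2

Both conditions require $X$ to be sober, so assume this. If the zero sets of $\kappa$ are b-open, then $\kappa\cap V$ satisfies $(*)$: take $\Phi=\{a\}$ for any $a\in(\kappa(x)\cap V)\setminus K$. Conversely, for $a\neq0$, condition $(*)$ for $V=\mathbb Ca$ and $K=0$ says that $Z_\kappa(a)$ is b-open. Now use Lemma 1 and Theorem A(2).

### Part 3

Let $X=\{1,2,\dots\}\cup\{\infty\}$, whose nonempty open sets are the cofinite sets containing $\infty$. This space is sober, with generic point $\infty$. Let $(e_i)_{i\ge1}$ be the standard basis of $\ell^2$, and put
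$$\kappa(\infty)=\ell^2,\qquad \kappa(n)=\operatorname{span}\{e_i+n^{-1}e_{n^2+i}:1\le i\le n\}.$$
These subspaces are closed. For every $b\in\ell^2$,
$$\operatorname{dist}(b,\kappa(n))\le\Bigl(\sum_{i>n}|b_i|^2\Bigr)^{1/2}+\frac{\|b\|}{n}\longrightarrow0,$$
so $\kappa$ is continuous.

The last nonzero coordinate of a nonzero vector of $\kappa(n)$ has index in $(n^2,n^2+n]$. These intervals are disjoint, so a nonzero vector lies in $\kappa(n)$ for at most one finite $n$. Hence $(*)$ fails at $x=\infty$ and $K=0$.

No extension of the RS adjunction can therefore fix this bundle. Santos's adjunction does fix it, by Section 5.

### Part 4

Let $\mathcal A=(\mathbb R,\mathbb C,\kappa)$, with $\kappa(0)=0$ and $\kappa(x)=\mathbb C$ for $x\ne0$. Suppose there is a universal arrow
$$(f,T):\mathcal A\to\boldsymbol\Sigma\mathfrak L=(Y,B,k)$$
to the spectrum functor on $\mathbf{LinLoc}$.

For $j=0,1$, let $\mathcal B_j=(\mathbb R,\mathbb C^2,\lambda_j)$, where $\lambda_j(x)=\mathbb C\cdot(jx,1)$. Let $\mathcal B=(\mathbb R,\mathbb C^2,0)$. These three bundles are spectral with sober base, so we identify them with their images under $\boldsymbol\Sigma\boldsymbol\Omega$.

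The morphisms $(\mathrm{id},\mathrm{pr}_1):\mathcal A\to\mathcal B_j$ have the same composite with $(\mathrm{id},\mathrm{id}):\mathcal B_j\to\mathcal B$. By uniqueness in the universal property, their transposes $\mathfrak L\to\boldsymbol\Omega\mathcal B_j$ have the same underlying pair $(h,R)$. This pair satisfies $\Sigma h\circ f=\mathrm{id}$ and $TR=\mathrm{pr}_1$. Hence
$$R(\lambda_0(x)+\lambda_1(x))\subset k(fx)\quad\text{for all }x.$$

For $x\ne0$ the sum is $\mathbb C^2$, so $b=R(1,0)$ lies in $k(fx)$. The zero set of $b$ is closed, because $\boldsymbol\Sigma\mathfrak L$ is spectral. Thus $b\in k(f(0))$. This gives $1=Tb\in\kappa(0)=0$, a contradiction. ∎

### The three classes are distinct

We have $\mathcal C_s\subsetneq\mathcal C_e\subsetneq\mathcal C_b$. The second inclusion is proper by part 3.

For the first, use the same space $X$. Let $A$ be the space of finitely supported sequences, with the $\ell^2$ norm and basis $e_0,e_1,\dots$. Put
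$$\kappa(\infty)=A,\qquad\kappa(n)=\operatorname{span}\{e_1,\dots,e_n,\ e_0+n^{-1}e_{n+1}\}.$$
This kernel is continuous, as before. The support of $e_0$ is $X\setminus\{\infty\}$, which is not sober.

Condition $(*)$ is automatic at closed points. At $\infty$, let $K\neq A$. If $e_i\notin K$ for some $i\ge1$, take $\Phi=\{e_i\}$ and $U=\{n:n\ge i\}\cup\{\infty\}$. Otherwise take $\Phi=\{e_0\}$ and $U=X$. So this bundle lies in $\mathcal C_e\setminus\mathcal C_s$.
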